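\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\capa}{cap}

\title[Capacity and heat kernel bounds]{Capacity and on-diagonal heat kernel bounds on manifolds with an end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grigor'yan and S\"urig that $p_t(x,x)\geq c_xt^{-\alpha}$ for large $t$ on a manifold with a locally Harnack end obeying polynomial volume bounds. The proof does not need their spherical Harnack hypothesis and gives a smaller exponent. We also give a short proof of their superpolynomial upper bound for models with an end of finite volume.
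\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a connected, complete, non-compact Riemannian manifold $M$, and denote by $p_t(x,y)$ its \emph{heat kernel}, the integral kernel of $e^{t\Delta}$. This note concerns conditions on a single end $\Omega$ of $M$ which guarantee that
\begin{equation}\label{poly}
p_t(x,x)\geq c_xt^{-\alpha}\quad\text{for all large }t,
\end{equation}
whatever the geometry of the rest of $M$ may be.

If the volume of balls in the whole of $M$ grows at most like $r^N$, then
\begin{equation}\label{CGbound}
p_t(x,x)\geq c_x(t\log t)^{-N/2}
\end{equation}
by a theorem of T.~Coulhon and A.~Grigor'yan \cite{CG}. In connection with Kleinian groups, A.~Boulanger \cite{Bou} asked whether one end of polynomial growth and infinite volume is enough for (\ref{poly}). Grigor'yan \cite{G21} showed that (\ref{CGbound}) persists when such an end is non-parabolic.

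Ends that may be parabolic were treated by A.~Grigor'yan and P.~S\"urig \cite{GS}. Their main positive result, \cite[Theorem 2.6]{GS}, gives (\ref{poly}) under four assumptions on the end: the locally Harnack property, polynomial volume growth, a polynomial lower bound for the volume of small balls, and a Harnack inequality on large spheres. They construct a harmonic function $h$ on the end by a limiting procedure and show that the $h$-transformed end is non-parabolic. Then they control the growth of $h$ by the spherical Harnack inequality and the Faber--Krahn inequality of \cite{G94a}, and apply the theorem of \cite{G21} to the transformed end. We know of no other proof.

In Section \ref{seclower} we replace all of these steps by a direct argument. Write $\Omega=M_0\setminus K_0$ with $K_0$ compact, and let $V(R)$ be the volume of the ball $B_R$ of radius $R$ about a fixed point of $M_0$. Proposition \ref{key} says that, with no geometric assumptions,
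\begin{equation}\label{keyintro}
p_t(x,x)\geq c_x\frac{\capa(K_0,B_R)^2}{V(R)}-e^{-R^2/(16t)}
\end{equation}
for all large $R\geq4\sqrt t$. The capacity measures the probability that Brownian motion started near $K_0$ leaves $B_R$ before it hits $K_0$. If $R\gg\sqrt t$, such a journey is very unlikely to be finished by time $t$, so a comparable amount of heat still lies in $B_R$ at that time. To bound the capacity from below, one needs only the balls along one shortest path. This yields \textbf{Theorem \ref{main}}, which contains \cite[Theorem 2.6]{GS} and omits the spherical Harnack inequality from its hypotheses.

The individual tools are classical. Bounding $p_t(x,x)$ by the Cauchy--Schwarz inequality on a ball of radius about $\sqrt{t\log t}$ is the method of \cite{CG}; see also \cite{BCF,G21}. Hitting probabilities were estimated through equilibrium potentials in \cite{GSC02}. Our weighted $L^2$ estimate follows Gaffney \cite{Gaf} and Davies \cite{Dav}, and its conclusion is a variant of Takeda's inequality \cite{Tak}. Chaining Poincar\'e inequalities is a standard step in discretization, as in \cite{Kan}, and a weaker polynomial bound for the capacity already occurs within the proof in \cite{GS}. Our contribution is to combine these tools into (\ref{keyintro}), which treats parabolic and non-parabolic ends alike.

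In Section \ref{secupper} we turn to the second main result of Grigor'yan and S\"urig, \cite[Theorem 4.3]{GS}, by which (\ref{poly}) fails on certain models with an end of finite volume. Their proof uses an $h$-transform, an isoperimetric inequality for warped products, and the gluing of Faber--Krahn inequalities \cite{GSC16}. We do not use or reprove those intermediate results. Instead, we obtain the same estimate in \textbf{Theorem \ref{upper}} from the one-dimensional Hardy inequality, by the method of weak Poincar\'e inequalities of M.~R\"ockner and F.-Y.~Wang \cite{RW}.

\medskip
NOTATION. The letters $c,C$ stand for positive constants that may change from line to line. They may depend on the manifolds, but not on $t$ or $R$, and dependence on the point $x$ is shown by a subscript. The relation $f\simeq g$ means $cf\leq g\leq Cf$, and $\|\cdot\|$ is the $L^2$ norm.

\section{Heat kernel lower bounds}\label{seclower}

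A \emph{weighted manifold} $(M,\mu)$ is a connected Riemannian manifold, possibly with boundary $\delta M$, carrying a measure $\mu$ with a smooth positive density. Let $\Delta_\mu$ be its weighted Laplacian, and put
$$\E(u,v)=\int\langle\nabla u,\nabla v\rangle\,d\mu,\qquad \E(u)=\E(u,u).$$
For an open set $U\subset M$, let $W_0^1(U)$ be the closure of $C_0^\infty(U)$ in the norm $(\|u\|^2+\E(u))^{1/2}$; its elements are extended by zero outside $U$. The form $\E$ on $W_0^1(U)$ defines the self-adjoint heat semigroup $P_t^U$, with the Dirichlet condition on $\partial U$ and the Neumann condition on $U\cap\delta M$. For $f\in L^2(U)$ and $t>0$ we have $P_t^Uf\in W_0^1(U)$ and
\begin{equation}\label{weak}
\int(\partial_tP_t^Uf)\,w\,d\mu=-\E(P_t^Uf,w)\quad\text{for all }w\in W_0^1(U).
\end{equation}
We write $P_t=P_t^M$ and use the following basic facts (see \cite{G09}). If $f\geq0$, then $0\leq P_t^Uf\leq P_tf$. The kernel $p_t(x,y)$ of $P_t$ is smooth, symmetric and positive, and $P_t1\leq1$. Finally, $p_{2t}(x,x)=\|p_t(x,\cdot)\|^2$ is non-increasing in $t$.

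\begin{defin}
An \emph{end} of a complete non-compact manifold $M$ is a connected open set $\Omega\subsetneq M$ with compact boundary $\partial\Omega$ and non-compact closure.
\end{defin}

\textbf{Assumption:} Throughout this section $\Omega$ is an end of a complete non-compact weighted manifold $(M,\mu)$. As in \cite{GS}, it is identified, as a weighted manifold, with $M_0\setminus K_0$. Here $M_0$ is another complete non-compact weighted manifold, whose measure we also denote by $\mu$, and $K_0\subset M_0$ is a compact set with non-empty interior. The balls $B(y,r)$, their measures $V(y,r)$ and the distance $d$ refer to $M_0$, while $p_t$ and $P_t$ refer to $M$. We fix $x_0\in M_0$ and set $B_R=B(x_0,R)$ and $V(R)=V(x_0,R)$.

\subsection{An estimate via capacity}

\begin{defin}
If $K_0\subset B_R$, a \emph{test function} is a function $\phi\in C_0^\infty(B_R)$ that equals $1$ near $K_0$. The \emph{capacity} $\capa(K_0,B_R)$ is the infimum of $\E(\phi)$ over all test functions.
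\end{defin}

Fix $\eta\in C_0^\infty(M_0)$ such that $0\leq\eta\leq1$, $\eta=1$ near $K_0$, and the normal derivative of $\eta$ vanishes on $\delta M_0$.\footnote{The last condition is void if $\delta M_0=\emptyset$. Otherwise, in normal coordinates $(z,s)$ near $\delta M_0$, replace $\eta(z,s)$ by $\eta(z,\kappa(s))$, where $\kappa$ is smooth, $0\leq\kappa(s)\leq s$, $\kappa=0$ near $0$, and $\kappa(s)=s$ outside a sufficiently small neighbourhood of $0$.} Choose $R_0$ so that $\operatorname{supp}\eta\subset B_{R_0/2}$. Then $f:=\Delta_\mu\eta$ has compact support in $B_{R_0/2}\setminus K_0\subset\Omega$, so we may also regard $f$ as a function on $M$.

\begin{prop}\label{key}
For every $x\in M$ there is $c_x>0$ such that, for all $t>0$ and $R\geq\max(R_0,4\sqrt t)$,
\begin{equation}\label{keyineq}
p_t(x,x)\geq c_x\frac{\capa(K_0,B_R)^2}{V(R)}-e^{-R^2/(16t)}.
\end{equation}
\end{prop}

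\begin{proof}
Put $D=B_R\setminus K_0$, which is an open subset of both $M_0$ and $M$. The set of test functions is $\eta+C_0^\infty(D)$. Let $\varphi$ be the equilibrium potential, that is, the minimizer of $\E$ on $\eta+W_0^1(D)$, and put $h=1-\varphi$. Then $\E(h,w)=0$ for all $w\in W_0^1(D)$, and $0\leq h\leq1$ by the weak maximum principle. Taking $w=\varphi-\eta$ and applying Green's formula, we get
$$\capa(K_0,B_R)=-\E(h,\varphi)=-\E(h,\eta)=\int_Dfh\,d\mu.$$
With $u_t=h-P_t^Dh$, this reads
\begin{equation}\label{split}
\capa(K_0,B_R)=\int_Df\,P_t^Dh\,d\mu+\int_Dfu_t\,d\mu.
\end{equation}

Consider the first term. As $p_1(x,\cdot)$ is positive and continuous, we have $|f|\leq C_xp_1(x,\cdot)$, whence $|P_t^Df|\leq P_t|f|\leq C_xp_{t+1}(x,\cdot)$. Moreover, $\|p_{t+1}(x,\cdot)\|^2=p_{2t+2}(x,x)\leq p_t(x,x)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{first}
\int_Df\,P_t^Dh\,d\mu=\int_Dh\,P_t^Df\,d\mu\leq C_x\sqrt{V(R)\,p_t(x,x)}.
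\end{equation}

For the second term, set
$$k=\frac R{8t},\qquad \xi=\bigl(e^{k(R-d(x_0,\cdot))}-1\bigr)_+,\qquad I(s)=\int_Du_s^2\xi^2\,d\mu.$$
Then $|u_s|\leq1$, $|\nabla\xi|\leq k(\xi+1)$ and $I(0+)=0$. Also $u_s\xi^2\in W_0^1(D)$, because $u_s-(1-\eta)\in W_0^1(D)$ and the Lipschitz function $(1-\eta)\xi^2$ vanishes outside $D$. Hence $\E(h,u_s\xi^2)=0$, and (\ref{weak}) gives
$$I'(s)=-2\E(u_s,u_s\xi^2)=2\int_D\bigl(u_s^2|\nabla\xi|^2-|\nabla(u_s\xi)|^2\bigr)d\mu\leq4k^2\bigl(I(s)+V(R)\bigr).$$
It follows that $I(t)\leq V(R)e^{4k^2t}$. Since $kR/2\geq1$, on $\operatorname{supp}f\subset B_{R/2}$ we have $\xi\geq\frac12e^{kR/2}$. Therefore,
\begin{equation}\label{second}
\int_Dfu_t\,d\mu\leq2\|f\|e^{-kR/2}\sqrt{I(t)}\leq2\|f\|\sqrt{V(R)}\,e^{-R^2/(32t)}.
\end{equation}
Inserting (\ref{first}) and (\ref{second}) into (\ref{split}) and squaring, we obtain
$$\capa(K_0,B_R)^2\leq C_xV(R)\bigl(p_t(x,x)+e^{-R^2/(16t)}\bigr),$$
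which is (\ref{keyineq}).
\end{proof}

\subsection{Locally Harnack ends}

\begin{defin}
The manifold $M_0$ is \emph{locally Harnack}, with Harnack radius $\rho>0$, if there are $a,b,n>0$ such that, for all $y\in M_0$, all $0<r'<r<\rho$ and all Lipschitz functions $\phi$,
\begin{align}
V(y,r)&\leq a\,(r/r')^n\,V(y,r'),\label{doubling}\\
\int_{B(y,r/2)}(\phi-\overline\phi)^2\,d\mu&\leq\frac{r^2}b\int_{B(y,r)}|\nabla\phi|^2\,d\mu,\label{poincare}
\end{align}
where $\overline\phi$ is the mean of $\phi$ over $B(y,r/2)$.
\end{defin}

\begin{lemma}\label{chain}
Let $M_0$ be locally Harnack with Harnack radius $\rho$. Suppose that, for some $v_0>0$ and $\theta\geq0$,
\begin{equation}\label{smallballs}
V(y,\rho)\geq v_0R^{-\theta}\quad\text{whenever }R>\rho\text{ and }d(x_0,y)\leq R.
\end{equation}
Then $\capa(K_0,B_R)\geq cR^{-1-\theta}$ for all $R\geq\max(R_0,\rho)$.
\end{lemma}

\begin{proof}
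Fix a ball $B(y_0,2\varepsilon)\subset K_0$ with $4\varepsilon<\rho$, and let $m=\lceil3R/\varepsilon\rceil$. On a shortest path from $y_0$ to a point at distance $m\varepsilon$, mark points $y_0,\dots,y_m$ with $d(y_i,y_j)=\varepsilon|i-j|$. They all lie in $B_{5R}$, so (\ref{doubling}) and (\ref{smallballs}) give $V(y_i,\varepsilon)\geq cR^{-\theta}$.

Given a test function $\phi$, let $\phi_i$ be its mean over $U_i=B(y_i,2\varepsilon)$, and let $E_i$ be the integral of $|\nabla\phi|^2$ over $B(y_i,4\varepsilon)$. No point belongs to more than eight of the latter balls, so $\sum_iE_i\leq8\E(\phi)$. Since $B(y_i,\varepsilon)\subset U_i\cap U_{i+1}$, we get from (\ref{poincare})
$$V(y_i,\varepsilon)(\phi_i-\phi_{i+1})^2\leq2\int_{U_i}(\phi-\phi_i)^2d\mu+2\int_{U_{i+1}}(\phi-\phi_{i+1})^2d\mu\leq C(E_i+E_{i+1}).$$
Now $\phi_0=1$ and $\phi_m=0$, because $U_0\subset K_0$ and $U_m\cap B_R=\emptyset$. Hence
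\[
1=(\phi_0-\phi_m)^2\leq m\sum_{i=0}^{m-1}(\phi_i-\phi_{i+1})^2\leq CR^{1+\theta}\,\E(\phi).\qedhere
\]
\end{proof}

\begin{thm}\label{main}
Let $\Omega=M_0\setminus K_0$ be an end of a complete non-compact weighted manifold $(M,\mu)$, as above. Suppose that
\begin{itemize}
\item $M_0$ is locally Harnack with Harnack radius $\rho$;
\item $V(R)\leq CR^N$ for some $N>0$ and all large $R$;
\item condition (\ref{smallballs}) holds with some $v_0>0$ and $\theta\geq0$.
\end{itemize}
Then for every $x\in M$ there are $c_x,t_x>0$ such that
\begin{equation}\label{mainbound}
p_t(x,x)\geq\frac{c_x}{(t\log t)^{N/2+\theta+1}}\quad\text{for all }t\geq t_x.
\end{equation}
In particular, (\ref{poly}) holds with any $\alpha>N/2+\theta+1$.
\end{thm}

\begin{proof}
Put $q=N/2+\theta+1$. By Lemma \ref{chain} and the volume bound, $\capa(K_0,B_R)^2/V(R)\geq cR^{-2q}$ for large $R$. Proposition \ref{key} with $R^2=16(q+1)t\log t$ now gives, for large $t$,
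$$p_t(x,x)\geq c_x(t\log t)^{-q}-t^{-q-1},$$
and the last term is $o((t\log t)^{-q})$ as $t\to\infty$.
\end{proof}

\begin{rem}
The proof in \cite{GS} gives (\ref{mainbound}) with an exponent at least $N/2+2(N+\theta)+N_H$, where $N_H>0$ comes from the spherical Harnack inequality. The exponent above is always smaller. Indeed, the disjoint balls $B(y_i,\varepsilon/2)$ show that $V(6R)\geq cR^{1-\theta}$, so that $N+\theta\geq1$.
\end{rem}

\begin{rem}
If $M_0$ is non-parabolic, then $\capa(K_0,B_R)$ is bounded away from zero. In this case Proposition \ref{key} and the bound $V(R)\leq CR^N$ alone give (\ref{CGbound}), which is the estimate of \cite{G21}.
\end{rem}

\begin{example}
For $x\in\Omega$, the proofs above apply without change to the Dirichlet heat kernel $p_t^\Omega$ in place of $p_t$. On the half-cylinder $\Omega=(0,\infty)\times\mathbb S^1$ we have $N=1$ and $\theta=0$, and the reflection formula gives $p_t^\Omega(x,x)\simeq t^{-3/2}$ for fixed $x$ and large $t$. Here the bound for $p_t^\Omega$ is sharp up to the logarithm.
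\end{example}

\section{Heat kernel upper bounds}\label{secupper}

Let $M=\mathbb R\times\mathbb S^{n-1}$, $n\geq2$, carry the metric $dr^2+\psi^2(r)dy^2$, where $\psi$ is smooth and positive and $dy^2$ is a round metric on the sphere, with measure $\sigma$. The Riemannian measure of $M$ is $d\mu=S(r)\,dr\,d\sigma$ with $S=\psi^{n-1}$. For an open set $U$, let $\lambda_1(U)$ be the infimum of $\E(u)/\|u\|^2$ over non-zero $u\in W_0^1(U)$.

\medskip
\textbf{Assumption:} For some $\beta\in(0,1]$,
\begin{equation}\label{area}
S(r)\simeq e^{-r^\beta}\quad\text{for }r\geq0,\qquad\int_{-\infty}^0\frac{dr}{S(r)}<\infty.
\end{equation}
Moreover, there are $r_1\geq0$ and $c_1>0$ such that every non-empty open set $U\Subset\{r<-r_1\}$ of measure $v$ satisfies the Faber--Krahn inequality
\begin{equation}\label{FK}
\lambda_1(U)\geq c_1\begin{cases}(\log v)^{-\frac{2-2\beta}\beta},&v\geq2,\\ v^{-2/n},&v<2.\end{cases}
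\end{equation}
These conditions follow from the hypotheses of \cite[Theorem 4.3]{GS}, where our $\beta$ is called $\alpha$.

\subsection{A weak Poincar\'e inequality}

\begin{lemma}\label{wp}
There is $C>0$ such that, for all $R\geq1$ and all smooth functions $u$ on $M$ with $0\leq u\leq1$ and $\int u\,d\mu\leq1$,
\begin{equation}\label{wpineq}
\|u\|^2\leq CR^{2-2\beta}\E(u)+Ce^{-R^\beta/2}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $u$ by cutoff functions $\zeta(r/j)$ and letting $j\to\infty$, we reduce to the case of compact support. We estimate the integral of $u^2$ over three regions.

The region $\{r>R\}$ contributes at most its measure, which is at most $Ce^{-R^\beta/2}$.

For the middle region, put $g(r)=\int_{-\infty}^rds/S(s)$. On each line $\mathbb R\times\{y\}$, apply Hardy's inequality $\int_0^\infty u^2\tau^{-2}d\tau\leq4\int_0^\infty(\partial_\tau u)^2d\tau$ in the variable $\tau=g(r)$. Integrating in $y$, we get
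$$\int_M\frac{u^2}{(gS)^2}\,d\mu\leq4\E(u).$$
For $r>0$ we have $\int_0^re^{s^\beta}ds\leq r^{1-\beta}\int_0^rs^{\beta-1}e^{s^\beta}ds\leq\beta^{-1}r^{1-\beta}e^{r^\beta}$. Thus (\ref{area}) gives $gS\leq CR^{1-\beta}$ on $[-r_1-1,R]$, and
\begin{equation}\label{middle}
\int_{\{-r_1-1\leq r\leq R\}}u^2\,d\mu\leq CR^{2-2\beta}\E(u).
\end{equation}

For the remaining region, let $w=\chi(r)u$, where $\chi:\mathbb R\to[0,1]$ is smooth, equals $1$ for $r\leq-r_1-1$ and vanishes for $r\geq-r_1-\frac12$. By (\ref{middle}) with $R=1$, we have $\E(w)\leq C\E(u)$. As in \cite{G94b}, we truncate $w$ at a level $\varepsilon$, which we take to be $e^{-R^\beta}$. The set $U=\{w>\varepsilon\}$ has measure at most $e^{R^\beta}$, so by (\ref{FK}) it is either empty or satisfies $\lambda_1(U)\geq cR^{2\beta-2}$. Since $(w-\varepsilon)_+\in W_0^1(U)$ and $w^2\leq(w-\varepsilon)_+^2+2\varepsilon w$, we obtain
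$$\int_{\{r<-r_1-1\}}u^2\,d\mu\leq\|(w-\varepsilon)_+\|^2+2\varepsilon\leq CR^{2-2\beta}\E(u)+2e^{-R^\beta}.$$
The three estimates add up to (\ref{wpineq}).
\end{proof}

\subsection{Decay on models with two ends}

\begin{thm}\label{upper}
Assume (\ref{area}) and (\ref{FK}). Then there is $c>0$ such that, for every $x\in M$,
\begin{equation}\label{upperbound}
p_t(x,x)\leq C_x\begin{cases}\exp\bigl(-ct^{\frac\beta{2-\beta}}\bigr),&t\geq1,\\ t^{-n/2},&0<t<1.\end{cases}
\end{equation}
\end{thm}

\begin{proof}
The local bound $p_t(x,x)\leq C_xt^{-n/2}$ for $0<t\leq4$ holds on every $n$-dimensional manifold (see \cite[Chapter 15]{G09}), so only times $t\geq4$ need attention.

By the local parabolic Harnack inequality \cite{Mos}, there are a ball $B$ about $x$ and $A_x\geq1$ such that $v(1,x)\leq A_x\int_Bv(2,\cdot)\,d\mu$ for all positive solutions $v$ of the heat equation on $(0,\infty)\times M$. Applied to the heat kernel, this gives $p_1(x,\cdot)\leq A_x$ on $M$. Hence the functions
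$$u_t=A_x^{-1}p_{t+1}(x,\cdot)=P_tu_0,\qquad t\geq0,$$
satisfy the hypotheses of Lemma \ref{wp}. Put $F(t)=\|u_t\|^2=A_x^{-2}p_{2t+2}(x,x)$. Then $F(0)\leq1$ and, for each fixed $R\geq1$,
$$F'(t)=-2\E(u_t)\leq-cR^{2\beta-2}\bigl(F(t)-Ce^{-R^\beta/2}\bigr).$$
Integration gives
$$F(t)\leq\exp\bigl(-ctR^{2\beta-2}\bigr)+Ce^{-R^\beta/2}.$$
For $t\geq1$ choose $R=t^{1/(2-\beta)}$, so that $tR^{2\beta-2}=R^\beta=t^{\beta/(2-\beta)}$. Since $2t+2\leq4t$, this proves (\ref{upperbound}) at all times $2t+2\geq4$.
\end{proof}

\begin{rem}
The rate $c$ depends on $M$ but not on $x$. The notation in \cite{GS} displays only its dependence on $\beta$ and $n$, but the second end necessarily enters as well. For instance, if $\beta=1$ and $S(r)=e^{\kappa|r|}$ for $r\leq-1$, with $\kappa>0$, then $c\leq-\lim_{t\to\infty}t^{-1}\log p_t(x,x)=\lambda_1(M)\leq\kappa^2/4$.
\end{rem}

\begin{thebibliography}{99}

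\bibitem{BCF} I.~Benjamini, I.~Chavel and E.~A.~Feldman. Heat kernel lower bounds on Riemannian manifolds using the old ideas of Nash. \emph{Proc. London Math. Soc.} 72 (1996), 215--240.

\bibitem{Bou} A.~Boulanger. Orbital functions and heat kernels of Kleinian groups. arXiv:1902.06580.

\bibitem{CG} T.~Coulhon and A.~Grigor'yan. On-diagonal lower bounds for heat kernels and Markov chains. \emph{Duke Math. J.} 89 (1997), 133--199.

\bibitem{Dav} E.~B.~Davies. Heat kernel bounds, conservation of probability and the Feller property. \emph{J. Anal. Math.} 58 (1992), 99--119.

\bibitem{Gaf} M.~P.~Gaffney. The conservation property of the heat equation on Riemannian manifolds. \emph{Comm. Pure Appl. Math.} 12 (1959), 1--11.

\bibitem{G94a} A.~Grigor'yan. Heat kernel on a manifold with a local Harnack inequality. \emph{Comm. Anal. Geom.} 2 (1994), 111--138.

\bibitem{G94b} A.~Grigor'yan. Heat kernel upper bounds on a complete non-compact manifold. \emph{Rev. Mat. Iberoamericana} 10 (1994), 395--452.

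\bibitem{G09} A.~Grigor'yan. \emph{Heat Kernel and Analysis on Manifolds}. AMS/IP Studies in Advanced Mathematics 47, 2009.

\bibitem{G21} A.~Grigor'yan. Analysis on manifolds and volume growth. In \emph{Analysis and Partial Differential Equations on Manifolds, Fractals and Graphs}. De Gruyter, 2021.

\bibitem{GSC02} A.~Grigor'yan and L.~Saloff-Coste. Hitting probabilities for Brownian motion on Riemannian manifolds. \emph{J. Math. Pures Appl.} 81 (2002), 115--142.

\bibitem{GSC16} A.~Grigor'yan and L.~Saloff-Coste. Surgery of the Faber--Krahn inequality and applications to heat kernel bounds. \emph{Nonlinear Anal.} 131 (2016), 243--272.

\bibitem{GS} A.~Grigor'yan and P.~S\"urig. Volume growth and on-diagonal heat kernel bounds on Riemannian manifolds with an end. \emph{Potential Anal.} 60 (2024). Theorem numbers refer to arXiv:2201.05695.

\bibitem{Kan} M.~Kanai. Rough isometries and the parabolicity of Riemannian manifolds. \emph{J. Math. Soc. Japan} 38 (1986), 227--238.

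\bibitem{Mos} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{RW} M.~R\"ockner and F.-Y.~Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185 (2001), 564--603.

\bibitem{Tak} M.~Takeda. On a martingale method for symmetric diffusion processes and its applications. \emph{Osaka J. Math.} 26 (1989), 605--623.

\end{thebibliography}

\end{document}
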